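\documentclass[english,aps,prl,twocolumn,reprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Thermomolecular orientation and polarization from the Soret and Seebeck coefficients of the unbonded fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A temperature gradient orients asymmetric molecules and, if they are polar, creates an electric field. The effect has been attributed to unequal Soret forces on the two ends of a molecule. In a pure liquid, however, this link has remained an analogy, and microscopic theories rely on fitted constants or on an assumed form of local equilibrium. Here, we derive the link for molecules whose sites are joined by bonds that are long and soft on the scale of the liquid structure. In this limit the linear response is fixed exactly, at any density, size ratio and mass ratio, by the equation of state and the Soret and self-diffusion coefficients of the mixture obtained by cutting the bonds. The induced field is likewise fixed by the Seebeck coefficient of the corresponding salt. It saturates as the dipole is lengthened, and it is not an equilibrium property. For harmonic bonds we solve every molecular architecture and show that the linear diblock chain is stretched the most.
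\end{abstract}

\maketitle

Heat flowing through a fluid can move both matter and charge. A mixture partly separates, which is the Soret effect, and an ionic conductor develops an electric field, which is the Seebeck effect \cite{degroot}. Both are described by transport coefficients that can be measured or computed.

A pure insulating liquid can neither demix nor conduct, yet it also responds. Simulations show that water polarizes in a thermal gradient \cite{bresme}, and that dumbbells with ends of unequal size or mass acquire a mean orientation \cite{romer,daub}. R\"omer \emph{et al.} noticed that this orientation follows the Soret coefficient of a mixture of the separated ends \cite{romer}. Lee built a microscopic theory on that observation \cite{lee}. He assigned a solvation free energy to each end and took a Boltzmann average, obtaining an orientation proportional to $s\,l^3(\chi-1)/(\chi+1)$ for a molecule of length $l$ and size ratio $\chi$. He also predicted that the induced field has a global maximum as a function of the dipole moment. The constant $s$ is fitted, and the use of a solvation energy in a pure fluid is, as he stresses, an extrapolation from colloids.

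However, later work has not replaced this analogy by a derivation. Wirnsberger \emph{et al.} gave a mean-field theory without fitted constants for particles with one off-center Lennard-Jones site \cite{wirnsberger}. Jack \emph{et al.} recovered it from an assumption of local equipartition and showed that this assumption fails already in linear response \cite{jack}. Their corrections contain undetermined parameters, and their equations do not fix the ``thermal center'' of a molecule with several sites. Torques built from the Soret coefficients of the parts have been used for colloids in a solvent \cite{olarte}. For polar liquids, Drigo and Baroni proposed that the field follows from an equal-time correlation function \cite{drigo}. We know of no controlled relation between the response of a pure fluid and the transport coefficients of its constituents.

In this Letter, we obtain such a relation in the limit of long, soft bonds, which is analogous to the Kac limit of equilibrium theory \cite{lebowitz}. We first derive a sum rule for the mean bond force in any molecule, which solves the harmonic case. We then treat dumbbells with an arbitrary bond potential, identify the best molecular architecture, and finally add charges. The mechanism is that bonds lock the composition of the fluid. The force that would have demixed the sites must then be carried by the bonds, which stretch and turn under it.

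Consider first the fluid with all its bonds cut. If each molecule had $M$ sites, this \emph{free mixture} has $M$ species, each of number density $\rho$, and a pressure $p(\rho,T)$. The masses and short-range interactions of the sites are arbitrary. Let species $i$ feel a weak body force $\mathbf F_i$ per site. In a steady state with no flow and no diffusion currents, linear irreversible thermodynamics gives \cite{degroot}
\begin{equation}
(\nabla\mu_i)_T+Q_i\,\mathbf g=\mathbf F_i,\qquad \nabla p=\rho\sum_i\mathbf F_i ,
\label{onsager}
\end{equation}
where $\mathbf g=\nabla T/T$ points along $x$. The heats of transport $Q_i$ obey $\sum_iQ_i=0$. The isothermal gradient of the chemical potential, $(\nabla\mu_i)_T$, equals $v_i\nabla p$ plus terms in the composition gradients. The partial volumes $v_i$ obey $\rho\sum_iv_i=1$.

For two species and no forces, the mole fraction $c$ of species 1 defines the Soret coefficient through $\nabla c=-c(1-c)S_T\nabla T$. With $\beta=1/k_BT$ and the thermodynamic factor $\Gamma=\beta c\,(\partial\mu_1/\partial c)_{p,T}$, Equation (\ref{onsager}) at $c=1/2$ gives
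\begin{equation}
2\beta Q_1=-2\beta Q_2=T\,\Gamma S_T .
\label{soret}
\end{equation}

We need one more standard law, that of tracer diffusion \cite{degroot,spohn}. Give the sites of species $i$ labels that do not affect their interactions. Let a fraction $y$ carry a particular label and feel a force $\mathbf f$, and let $\mathbf F_i$ be the force averaged over all labels. Because the labels are interchangeable, Equation (\ref{onsager}) involves only this average, and a thermal gradient drives every label alike. A label is singled out only by its mixing entropy and by its excess force. When the current of the whole species vanishes, the current of the label is therefore
\begin{equation}
\mathbf j=-\rho_iD_i\left[\nabla y-\beta y\,(\mathbf f-\mathbf F_i)\right],
\label{tracer}
\end{equation}
where $\rho_i$ is the local density of the species and $D_i$ is its self-diffusion coefficient in the free mixture.

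Now restore the bonds, through a confining potential $w(\mathbf r_1,\dots,\mathbf r_M)$ that is invariant under translations, rotations and reflections. The bond force on site $i$ is $\mathbf f_i=-\partial w/\partial\mathbf r_i$. Let $\Delta$ be the distance over which $w$ changes by $k_BT$. Let $a$ be the largest microscopic length of the free mixture, whether a core diameter, a correlation length or the mean free path. We take $a/\Delta\to0$ at fixed shape of $w$ and fixed thermodynamic state, and we work to first order in the gradient. We assume that the free mixture and the molecular fluid are both stable single phases, held at rest between impermeable walls.

In this limit a bond does work of order $k_BT\,a/\Delta$ while a site moves a distance $a$. Its force changes only after about $(\Delta/a)^2$ collision times, and its other end lies in a distant fluid element. Each fluid element is thus a piece of the free mixture under weak, slowly varying forces, and obeys Equations (\ref{onsager}) and (\ref{tracer}). By isotropy, the neglected contributions to the mean currents also vanish with the gradient, and they carry additional powers of $a/\Delta$. For the same reason the equilibrium shape of a molecule is distributed as $e^{-\beta w}$. The bonds do carry heat, but this affects only the value of the local gradient, which we take as given. Our results are exact in the usual sense of a hydrodynamic limit: the constitutive laws of the free mixture are the input, and no further closure is made.

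To use Equation (\ref{onsager}) we need $\mathbf F_i$, the mean bond force on the sites of species $i$ at a given point. Let $\mathbf X$ be the centroid of a molecule and $\mathbf u_i=\mathbf r_i-\mathbf X$. Let $\rho$ be the density of centroids, and let $\langle\cdot\rangle$ denote an average over molecules with their centroid at the point $\mathbf r$. Expanding $\delta(\mathbf r-\mathbf X-\mathbf u_i)$ in $\mathbf u_i$ gives
\begin{align}
\rho_i&=\rho-\nabla\cdot(\rho\langle\mathbf u_i\rangle)+\dots,\label{lock}\\
\rho_i\mathbf F_i&=\rho\langle\mathbf f_i\rangle-\nabla\cdot(\rho\langle\mathbf u_i\mathbf f_i\rangle)+\dots,
\label{shift}
\end{align}
where the omitted terms contain at least two gradients. Since $\langle\mathbf u_i\rangle$ is itself of first order, Equation (\ref{lock}) shows that $\rho_i=\rho$ up to second order. The composition is locked, and $(\nabla\mu_i)_T=v_i\nabla p$.

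The last term of Equation (\ref{shift}) already contains a gradient, so its average may be taken at equilibrium. Integration by parts gives the Kramers virial \cite{bird}, $\langle\mathbf u_i\mathbf f_i\rangle=-k_BT(1-1/M)\mathbf 1$. Hence
\begin{equation}
\mathbf F_i=\langle\mathbf f_i\rangle+\Big(1-\frac1M\Big)\frac{\nabla(\rho k_BT)}{\rho}.
\label{Fi}
\end{equation}
The forces within a molecule sum to zero, so Equation (\ref{onsager}) yields $\nabla p=(M-1)\nabla(\rho k_BT)$. In other words, the pressure of the molecular fluid, $p-(M-1)\rho k_BT$, is uniform. If $\alpha$ is the thermal expansion coefficient of this equation of state, then $\nabla(\rho k_BT)=\rho k_BT(1-\alpha T)\mathbf g$. Combining these relations, we obtain the sum rule
\begin{align}
\langle\mathbf f_i\rangle&=\tilde Q_i\,\mathbf g,\label{sumrule}\\
\tilde Q_i&=Q_i+(M-1)\Big(\rho v_i-\frac1M\Big)k_BT(1-\alpha T).\nonumber
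\end{align}
It holds for every bond potential. The second term of $\tilde Q_i$ is a buoyancy: the bonds compress the free mixture by an amount that varies along the gradient.

For harmonic bonds, $\mathbf f_i=-\sum_jK_{ij}\mathbf u_j$, where $K$ is the Kirchhoff matrix of the spring network. The sum rule then reads
\begin{equation}
\sum_jK_{ij}\langle\mathbf u_j\rangle=-\tilde Q_i\,\mathbf g .
\label{network}
\end{equation}
Together with $\sum_i\mathbf u_i=0$, this determines the mean shape of any connected molecule.

For other bonds the mean force does not determine the mean shape. We therefore solve for the distribution of a dumbbell with bond vector $\mathbf R=\mathbf r_1-\mathbf r_2$ and arbitrary potential $w(R)$. Let $\Psi(\mathbf r_1,\mathbf r_2)$ be the density of molecules, and label each site by the position of its partner, so that $y=\Psi/\rho(\mathbf r_i)$. The two ends diffuse in separate fluid elements. Equation (\ref{tracer}) then gives the steady-state condition $\nabla_1\cdot\mathbf j_1+\nabla_2\cdot\mathbf j_2=0$, with
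\begin{equation}
\mathbf j_i=-D_i\Psi\left[\nabla_i\ln\frac{\Psi}{\rho(\mathbf r_i)}-\beta(\mathbf r_i)\,(\mathbf f_i-\mathbf F_i)\right].
\label{pair}
\end{equation}
Similar equations describe dilute polymer solutions in a thermal gradient \cite{ottinger}. Here the equation applies to a dense pure fluid, and it is closed by Equations (\ref{Fi}) and (\ref{sumrule}).

Write $\Psi=\rho(\mathbf X)\,\psi\,[1+\varphi(\mathbf R)]$, where $\psi\propto e^{-\beta(\mathbf X)w}$ is normalized and $\varphi$ is of first order. Denote averages over $\psi$ by $\langle\cdot\rangle_0$ and set $h=\beta(w-\langle w\rangle_0)$. With upper signs for site 1, we have
\begin{align}
\nabla_{1,2}&=\tfrac12\nabla_{\mathbf X}\pm\nabla_{\mathbf R},\qquad \nabla_{\mathbf X}\ln\psi=h\,\mathbf g,\nonumber\\
\beta(\mathbf r_{1,2})\,\mathbf f_{1,2}&=\mp\big(1\mp\tfrac12\mathbf R\cdot\mathbf g\big)\nabla_{\mathbf R}h,\nonumber\\
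\beta\mathbf F_{1,2}&=\pm\beta\tilde Q_1\mathbf g+\tfrac12(\nabla\ln\rho+\mathbf g).\nonumber
\end{align}
On substitution into Equation (\ref{pair}) the density gradient cancels, leaving
\begin{align}
\mathbf j_{1,2}&=-D_{1,2}\Psi\left[\mathbf b\pm(\nabla_{\mathbf R}\varphi+\beta\tilde Q_1\mathbf g)\right],\nonumber\\
\mathbf b&=\tfrac12\left[(1+h)\,\mathbf g-(\mathbf R\cdot\mathbf g)\nabla_{\mathbf R}h\right].
\end{align}
These currents are of first order, so their derivatives with respect to $\mathbf X$ may be dropped. Writing $\nabla$ for $\nabla_{\mathbf R}$ until Equation (\ref{central}), the steady state obeys
\begin{equation}
\nabla\cdot\left\{\psi\left[\nabla\varphi+\beta\tilde Q_1\mathbf g+\delta\,\mathbf b\right]\right\}=0,\qquad
\delta=\frac{D_1-D_2}{D_1+D_2}.
\label{phi}
\end{equation}
If $D_1=D_2$, the solution is $\varphi=-\beta\tilde Q_1\mathbf g\cdot\mathbf R$. This is the linearized Boltzmann factor of a uniform force, as postulated in Ref.~\cite{lee}. Otherwise the bond vector circulates steadily, because $\mathbf b$ is not a gradient.

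The mean bond vector can be found without solving for $\varphi$. Let $\Xi(\mathbf R)$ solve $\nabla\cdot(\psi\nabla\Xi)=-\psi R_x$, so that for any function $G$
\begin{equation}
\langle\nabla G\cdot\nabla\Xi\rangle_0=\langle G R_x\rangle_0 .
\label{adjoint}
\end{equation}
Taking $G=\varphi$, and integrating Equation (\ref{phi}) against $\Xi$, gives
\begin{equation}
\langle R_x\rangle=-\beta\tilde Q_1g\,\langle\partial_x\Xi\rangle_0-\delta\,\langle\mathbf b\cdot\nabla\Xi\rangle_0 .
\end{equation}
Taking $G=R_x$ gives $\langle\partial_x\Xi\rangle_0=l^2/3$, where $l^2=\langle R^2\rangle_0$. Taking $G=hR_x$ gives $\langle R_x\nabla h\cdot\nabla\Xi\rangle_0=\langle h(R_x^2-\partial_x\Xi)\rangle_0$. It follows that $\langle\mathbf b\cdot\nabla\Xi\rangle_0=\lambda l^2g/6$, with
\begin{equation}
\lambda=1+\frac{3}{l^2}\left\langle h\,(2\partial_x\Xi-R_x^2)\right\rangle_0 .
\label{lambda}
\end{equation}
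Using Equations (\ref{soret}) and (\ref{sumrule}) for $\tilde Q_1$, we arrive at
\begin{align}
\langle R_x\rangle&=-\frac{l^2}{6}\,\Lambda\,\frac{\nabla_xT}{T},\label{central}\\
\Lambda&=T\,\Gamma S_T+\rho(v_1-v_2)(1-\alpha T)+\lambda\,\frac{D_1-D_2}{D_1+D_2}.\nonumber
\end{align}

Equation (\ref{central}) is our main result for non-polar fluids. The bond enters only through $l$ and the pure number $\lambda$. Everything else is a property of the free mixture, and nothing is fitted. The first term is the Soret force and the second is the buoyancy. The third arises because the more mobile end does most of the reorienting and lingers where it is cold. It plays the part of the thermal center of Ref.~\cite{jack}.

Two values of $\lambda$ are of particular interest. For a harmonic bond, $\Xi=l^2R_x/3$ and $\langle hR_x^2\rangle_0=l^2/3$. Thus $\lambda=0$, in agreement with Equation (\ref{network}).

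For a bond of nearly fixed length, take a harmonic well of width $\Delta$ about $R=l$, with $a\ll\Delta\ll l$. Let $\theta$ be the angle between $\mathbf R$ and the $x$ axis, and put $\Xi=\frac12l^3\cos\theta+\eta$. Then $\eta\propto\cos\theta$, and $\nabla\cdot(\psi\nabla\eta)=-\psi(R-l^3/R^2)\cos\theta$. Therefore
\begin{equation}
2\langle\eta^2/R^2\rangle_0\le\langle|\nabla\eta|^2\rangle_0=\langle\eta\,(R-l^3/R^2)\cos\theta\rangle_0 ,\nonumber
\end{equation}
and the Cauchy--Schwarz inequality gives $\langle|\nabla\eta|^2\rangle_0^{1/2}=O(l\Delta)$. The angular averages of $\partial_x(\Xi-\eta)$ and $R_x^2$ are $l^3/3R$ and $R^2/3$, and both equal $l^2/3+O(l\Delta)$. Since $h$ has zero mean and a variance of order one, Equation (\ref{lambda}) gives $\lambda=1+O(\Delta/l)$. The orientation is then
\begin{equation}
\langle\cos\theta\rangle=-\frac{l}{6}\,\Lambda\,\frac{\nabla_xT}{T},\qquad \lambda=1 .
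\label{cos}
\end{equation}
Up to the convention for $\theta$, the fitted amplitude $s\,l^3(\chi-1)/(\chi+1)$ of Ref.~\cite{lee} is replaced by $l\Lambda$. This accounts for the correlation with the Soret coefficient seen in Ref.~\cite{romer} and identifies the two terms that accompany it. It also shows that, for given ends, the orientation grows as $l$ and not as $l^3$.

The amplitude can be made explicit for a dilute gas of hard-sphere sites, where $\Gamma=1$ and $v_1=v_2$. Take equal masses and a diameter ratio $\chi=\sigma_1/\sigma_2$. Set $z=(\chi-1)/(\chi+1)$ and $s_{1,2}=(1\pm z)^2$. The first Chapman--Enskog approximation \cite{hcb} gives $D_i\propto1/(1+s_i)$ and
\begin{equation}
TS_T=\frac{20(s_1-s_2)}{86+59(s_1+s_2)+32s_1s_2}.\nonumber
\end{equation}
Within that approximation, Equation (\ref{cos}) becomes
\begin{equation}
\langle\cos\theta\rangle=\frac{lz}{6}\left[\frac{2}{2+z^2}-\frac{40}{118+27z^2+16z^4}\right]\frac{\nabla_xT}{T}.
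\label{gas}
\end{equation}
The bracket falls only from $0.66$ to $0.42$ as $\chi$ goes from 1 to infinity. The large end thus points to the hot side, with nearly the dependence $(\chi-1)/(\chi+1)$ that fits the simulations \cite{lee}. With a harmonic bond only the second term of the bracket survives, and the same two spheres point the opposite way. No theory based on the solvation of the ends alone can capture this reversal.

The simulated dumbbells are rigid touching spheres, and they lie outside our limit. Their bond is as short as $a$, and it transmits collisional forces from one end to the other. For them Equation (\ref{cos}) is only an extrapolation. The data for $\chi=2$ quoted in Ref.~\cite{lee} are $|\langle\cos\theta\rangle|\approx0.012$ at $T\approx64$~K and $\nabla_xT=1$~K/\AA, with centers about 3~\AA\ apart. They would correspond to $|\Lambda|\approx1.5$, a plausible value for a liquid, but this is not a test of the theory.

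Equation (\ref{network}) also tells us which molecule responds most strongly. Take $N$ sites of each of two chemical kinds, joined in any connected way by springs of stiffness $\kappa$. By symmetry $\tilde Q_i=\pm\tilde Q$, with a magnitude $\tilde Q$ that does not depend on the connections. Order the sites by their mean position along $x$, and sum Equation (\ref{network}) over the first $n$ of them. Springs within this group cancel, so the total tension in the springs that leave it is at most $\min(n,2N-n)\,\tilde Q|g|$. All these springs pull the same way, and there is at least one. Each is extended by at least the gap between sites $n$ and $n+1$. Adding up the gaps, we find for any two sites
\begin{equation}
|\langle u_{i,x}\rangle-\langle u_{j,x}\rangle|\le\frac{\tilde Q|g|}{\kappa}\sum_{n=1}^{2N-1}\min(n,2N-n)=\frac{N^2\tilde Q|g|}{\kappa}.
\label{bound}
\end{equation}
The two ends of a linear diblock chain attain this bound. Their mean-square separation is $l^2=(2N-1)b_0^2$, with $b_0^2=3k_BT/\kappa$. For large $N$ the stretch relative to $l$ is therefore $\beta\tilde Q|g|\,l^3/12b_0^2$, provided that it stays small and the melt stays homogeneous. The cubic law of Ref.~\cite{lee} is thus realized when the thermal force is distributed along a chain.

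We now turn to polar dumbbells, with charges $+q$ and $-q$ on sites 1 and 2. The free mixture is then a salt. Charges strong enough to alter the local structure are screened within a distance of order $a$, and weaker ones act only through the macroscopic field $\mathbf E$. In either case the direct attraction between the two ends is negligible. Equation (\ref{onsager}) holds with $\pm q\mathbf E$ added to the forces, and with the coefficients of the salt.

In the free salt, electroneutrality forbids a composition gradient. At uniform pressure and zero current it therefore supports a field $\mathbf E=S\nabla T$, where $S=Q_1/qT$ is its bulk Seebeck coefficient \cite{degroot,wurger}. We accordingly write the first term of $\Lambda$ as $2\beta Q_1=2qS/k_B$, which tends to the value (\ref{soret}) of the neutral mixture for weak charges.

The electric force is common to all sites of a species, so it drops out of $\mathbf f_i-\mathbf F_i$ in Equation (\ref{pair}). In the sum rule it replaces $\tilde Q_1\mathbf g$ by $\tilde Q_1\mathbf g-q\mathbf E$. The preceding derivation then gives
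\begin{equation}
\langle R_x\rangle=\frac{l^2}{3}\Big(\beta qE-\frac{\Lambda}{2}\frac{\nabla_xT}{T}\Big).
\end{equation}
The polarization is $P=\rho q\langle R_x\rangle$, since the molecule has no quadrupole about its midpoint. Its response to $E$ identifies the dielectric constant, $\epsilon_r=1+\rho q^2l^2/3\epsilon_0k_BT$. As in Ref.~\cite{lee}, an open-circuit slab has $\epsilon_0E=-P$. Solving for the field, we obtain
\begin{align}
\frac{E}{\nabla_xT}&=\Big(1-\frac1{\epsilon_r}\Big)\frac{k_B\Lambda}{2q},\label{field}\\
\frac{k_B\Lambda}{2q}&=S+\frac{k_B}{2q}\left[\rho(v_1-v_2)(1-\alpha T)+\lambda\,\frac{D_1-D_2}{D_1+D_2}\right].\nonumber
\end{align}
Thermopolarization has been described before as the Seebeck effect of an insulator \cite{onishi,drigo}. Equation (\ref{field}) ties it quantitatively to the Seebeck coefficient of a different fluid, the conductor made of the same ions.

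Equation (\ref{field}) shows that the field is not a function of the dipole moment $ql$ alone. If weak charges are increased at fixed $l$, then $\Lambda$ is constant and $|E|\propto q/\epsilon_r$. This peaks at $\epsilon_r=2$, where $(ql)^2=3\epsilon_0k_BT/\rho$, and is the maximum found by Lee (whose printed expression for the optimal moment is inverted). The height of the peak, however, grows in proportion to $l$. If the bond is instead lengthened at fixed charge and fixed $\lambda$, the field increases monotonically and saturates at $k_B\Lambda\nabla_xT/2q$. There is thus no optimal dipole moment as such. At a given moment, small charges held far apart give the largest field.

Equation (\ref{field}) also shows that the field is not, in general, an equilibrium property. Take two weakly charged sites that differ only in mass and in the sign of their charge. Classical configurational averages do not depend on the masses, and exchanging the two ends of every molecule reverses the charge density while leaving the energy unchanged. With the energy assigned to the sites, the equal-time correlation of heat and charge used in Ref.~\cite{drigo} therefore vanishes. (Its authors note that it depends on this assignment.) Yet for a harmonic bond $\Lambda=TS_T$, the isotopic Soret effect, which is not zero. In a hard-sphere gas with a small mass difference, the first Chapman--Enskog approximation gives $\Lambda=\frac{105}{118}(m_1-m_2)/(m_1+m_2)$ \cite{hcb}.

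In summary, we have derived thermomolecular orientation and polarization in a pure fluid from the transport coefficients of its unbonded sites. Equations (\ref{central}) and (\ref{field}) are exact in linear response for long, soft bonds, at any density and any asymmetry in size or mass, and they contain no adjustable constant. They establish the Soret mechanism in this limit, supply the terms that it misses, and change the predicted dependence on molecular length and dipole moment. They can be tested by simulating one fluid with and without its bonds. An equally explicit result for short rigid bonds is beyond the present method.

\end{document}
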